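\documentclass[11pt,a4paper,oneside,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\bs}{\boldsymbol{\sigma}}

\title{A short proof of the sharp threshold for the square of a Hamilton cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short self-contained proof of Zhukovskii's theorem, conjectured by Kahn, Narayanan, and Park, that the square of a Hamilton cycle appears in $G(n,p)$ at the sharp threshold $(1+o(1))\sqrt{e/n}$. The proof also shows that the $o(1)$ term is at most $(\ln\ln n)^4/\ln n$.
\end{abstract}

\section{Introduction}

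The {\it square} $G^2$ of a graph $G$ joins every two vertices whose distance in $G$ is 1 or 2. Containing the square of a Hamilton cycle is an increasing property, so there is exactly one value $p_c=p_c(n)$ at which the binomial random graph $G(n,p_c)$ has this property with probability $1/2$. This {\it threshold} is {\it sharp} if, for each constant $\eta>0$, the property holds whp\footnote{That is, with probability $1-o(1)$ as $n\to\infty$.} in $G(n,(1+\eta)p_c)$ and fails whp in $G(n,(1-\eta)p_c)$. The subject of this paper is the asymptotic value of $p_c$.

\subsection{Expectation threshold.}
\label{sc:expectation}

Suppose that every square of a Hamilton cycle in $K_n$ contains a member of a family of graphs $\mathcal{G}$, and that $\sum_{G\in\mathcal{G}}p^{|E(G)|}\leq 1/2$. Then $p\leq p_c$ by the union bound. The largest $p$ for which such a family exists is the {\it expectation threshold} $p_e$. There are at most $(n-1)!/2$ squares of Hamilton cycles, each with $2n$ edges, and
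$$
\frac{(n-1)!}{2}\left(\frac{e}{n}\right)^{n}=O(n^{-1/2}).
$$
Hence $\sqrt{e/n}\leq p_e\leq p_c$ for large $n$, and whp $G(n,\sqrt{e/n})$ contains no square of a Hamilton cycle. In the other direction, the general theorems of Frankston, Kahn, Narayanan, and Park~\cite{FKNP} and of Park and Pham~\cite{PP} give $p_c=O(n^{-1/2}\ln n)$.

\subsection{Squares of Hamilton cycles.}

Riordan's second moment argument~\cite{Riordan} finds the order of the threshold for the $k$-th power of a Hamilton cycle when $k\geq 3$, and Makai, Pasch, Petrova, and Schiller~\cite{MPPS} refined it to a sharp threshold for $k\geq 4$. For the square, K\"{u}hn and Osthus~\cite{KO} obtained $p_c=n^{-1/2+o(1)}$, and Nenadov and \v{S}kori\'{c}~\cite{NS} reduced the error to a polylogarithmic factor. Kahn, Narayanan, and Park~\cite{KNP} then showed that $p_c=\Theta(n^{-1/2})$ and conjectured that the first moment gives the right constant. Their conjecture was proved by Zhukovskii.

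\begin{theorem}[Zhukovskii~{\cite[Theorem 1.7]{Z}}]
\label{th:Z}
The threshold for containing the square of a Hamilton cycle is sharp, and $p_c=(1+o(1))p_e=(1+o(1))\sqrt{e/n}$.
\end{theorem}

As far as we know, the argument in~\cite{Z} is the only proof of this theorem so far. We give a much shorter one. In view of Section~\ref{sc:expectation}, Theorem~\ref{th:Z} follows from the next statement, which has an explicit error term.

\begin{theorem}
\label{th:main}
Let $\varepsilon=(\ln\ln n)^4/\ln n$. Then whp $G\big(n,(1+\varepsilon)\sqrt{e/n}\big)$ contains the square of a Hamilton cycle.
\end{theorem}

Apart from Stirling's formula and the Chernoff bound, everything that we use is proved below.

\subsection{Proof strategy.}

We use {\it fragmentation}, a method that goes back to~\cite{ALWZ,FKNP} and was first applied to this problem in~\cite{KNP}. One plants a random copy of the target graph next to a random graph $\W$, and shows that a small part of the planted copy, a {\it fragment}, already completes $\W$ to some copy of the target. One then tries to cover a fragment with additional random edges. For a sharp threshold these edges must have density $o(n^{-1/2})$. The obstacle, identified in~\cite{Z}, is that a fragment may contain the square of a long path, which so sparse a random graph does not.

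We take the basic remedy from~\cite{Z}: pin down some places where the new copy has to agree with the planted one, cut the inner vertices out of the long squared paths, and reinsert them at the pinned places by a random rule. In~\cite{Z}, fragments have $O(\sqrt{n})$ edges and slightly fewer than $\sqrt{n}$ places are pinned. At this scale there is almost no room to spare. Showing that the modified fragments are still well spread takes a specially built distribution on fragments and a reconstruction argument, and covering them takes three further stages, each with its own estimates. Two changes remove these steps.

{\it First, we plant many short paths instead of a cycle.} The target is a spanning union of about $n/\ln^2 n$ squared paths with pinned ends. There are now so many places for reinsertion that a fragment of size $n/\ln n$ is small enough, and a crude count produces one. Also, the components of a fragment lie inside blocks of polylogarithmic size, so cutting vertices out only creates edges inside these blocks.

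{\it Second, we never study the distribution of the modified fragment.} Independently of $\W$, we sample a random graph $\bG$ that has polylogarithmic maximum degree and is invariant under relabelling. We show that the modified fragment can be chosen inside $\bG$. Since we cut out {\it every} vertex of degree 4 in the fragment and reinsert these vertices evenly, the result is also locally sparse. These two facts alone show that it is spread well enough to pay for the logarithm lost in the standard covering argument.

The fragmentation lemma that we use, and its iteration, are due to Park and Pham~\cite{PP}; see~\cite{PV,TV} for streamlined versions, the former in the product measure. Bounding spread by embedding a spanning forest is also standard, see~\cite{KMP,PSSS}. Counting copies by ordering the components of a subgraph follows~\cite{KNP,Z}.

\subsection{Organisation.} Section~\ref{sc:spread} contains three short claims on subgraphs of squared cycles and their spread. The fragmentation lemma is in Section~\ref{sc:fragmentation}. We prove Theorem~\ref{th:main} in Section~\ref{sc:proof} and mention open questions in Section~\ref{sc:challenges}.

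\subsection{Notation.} We write $[n]=\{1,\ldots,n\}$ and identify a graph with its edge set, so $|G|$ is the number of edges of $G$. Throughout, $n$ is large, $\varepsilon$ is as in Theorem~\ref{th:main}, and
$$
R:=\lceil\ln^2 n\rceil,\qquad L:=\left\lceil\frac{\ln n}{(\ln\ln n)^2}\right\rceil,\qquad m:=\left\lfloor\frac{n}{R}\right\rfloor .
$$
With $a\ll b$ standing for $a=o(b)$, these parameters satisfy
\begin{equation}
\label{eq:parameters}
\frac{\ln n}{R}\ll\varepsilon\ll 1,\qquad \ln R\ll\varepsilon L,\qquad L\ln R\ll\ln n.
\end{equation}
For integers $0\leq k\leq a$ with $a\geq 1$, the bound $a!\geq (a/e)^a$ implies
\begin{equation}
\label{eq:factorial}
(a-k)!/a!\leq (e/a)^k .
\end{equation}

\section{Subgraphs and spread}
\label{sc:spread}

The following inequality is used both to find a fragment and to cover it.

\begin{claim}
\label{cl:edges}
Let $J$ be a subgraph of the square of an $n$-cycle. Suppose that $J$ has $v\geq 2$ vertices, exactly $b$ of which have degree less than 4 in $J$. If $b\geq 6$ or $v<n/2$, then
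$$
|J|\leq 2v-3-\theta(b-6)\quad\text{ for every }\theta\in[0,1/2].
$$
\end{claim}

\begin{proof}
If $b\geq 6$, then summing the degrees gives $|J|\leq 2v-b/2=2v-3-(b-6)/2$, which is enough. If $b<6$, then $v<n/2$, so $J$ misses two consecutive vertices of the cycle. List the vertices of $J$ along the cycle, starting after this gap. The first has no earlier neighbour, the second has at most one, and the others have at most two. So $|J|\leq 2v-3$, which is again enough.
\end{proof}

Let $\gamma:=1/(500L)$. Call a graph {\it thin} if each of its connected subgraphs $J$ satisfies
$$
|V(J)|-1\geq(1/2+\gamma)|J|.
$$
Subgraphs of thin graphs are thin.

\begin{claim}
\label{cl:thin}
Let $C$ be an $n$-cycle and let $H\subset C^2$. If among any $17L$ consecutive vertices of $C$ there is one of degree less than 4 in $H$, then $H$ is thin.
\end{claim}

\begin{proof}
Let $J\subset H$ be connected, with $v\geq 2$ and $b$ as in Claim~\ref{cl:edges}. If a vertex has degree 4 in $J$, then its successor on $C$ is also in $J$. So, walking along $C$ from any vertex of $J$, in fewer than $17L$ steps we meet a vertex of $J$ of degree less than 4. Thus $v\leq 17Lb$, and in particular $b\geq 6$ or $v<n/2$. Claim~\ref{cl:edges} with $\theta=1/6$ gives $v-1\geq |J|/2+b/12$. It remains to note that $b\geq v/(17L)\geq|J|/(34L)$.
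\end{proof}

\begin{claim}
\label{cl:spread}
Let $\bG$ be a random graph on $[n]$ whose distribution is invariant under permutations of $[n]$ and whose maximum degree is always at most $R^5$. Then, for every thin graph $T$ on $[n]$,
$$
\Prob(T\subset\bG)\leq q^{|T|},\quad\text{ where }\quad q:=n^{-1/2}(\ln n)^{-4}.
$$
\end{claim}

\begin{proof}
Choose a spanning tree in each component of $T$ that has an edge. The resulting forest has $r\geq(1/2+\gamma)|T|$ edges, $v\leq 2r$ vertices, and $v-r$ components. It has at most $n^{v-r}R^{5r}$ embeddings into any graph on $[n]$ of maximum degree at most $R^5$. By the invariance of $\bG$ and~\eqref{eq:factorial},
$$
\Prob(T\subset\bG)\leq n^{v-r}R^{5r}\,\frac{(n-v)!}{n!}\leq\left(\frac{e^2R^5}{n}\right)^{r}\leq\left(e^2R^5n^{-1/2-\gamma}\right)^{|T|}.
$$
This is at most $q^{|T|}$, because $\gamma\ln n\gg\ln R$ by~\eqref{eq:parameters}.
\end{proof}

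\section{Fragmentation: arbitrary families}
\label{sc:fragmentation}

The next lemma is the minimal fragment argument of Park and Pham~\cite{PP}, in the form that we need.

\begin{lemma}
\label{lm:fragment}
Let $\mathcal{H}$ be a non-empty family of graphs on $[n]$, let $t\geq 0$, and let $0<p<1$. Let $\W\sim G(n,p)$, and let $\bG$ be a random graph on $[n]$ independent of $\W$. Let $\mathcal{B}$ be the event that $\bG$ contains a member of $\mathcal{H}$, but no $H\in\mathcal{H}$ satisfies both $H\setminus\W\subset\bG$ and $|H\setminus\W|\leq t$. Then
$$
\Prob(\mathcal{B})\leq\max_{H\in\mathcal{H}}\ \sum_{T\subset H,\ |T|>t}p^{-|T|}\,\Prob(T\subset\bG).
$$
\end{lemma}

\begin{proof}
Call a pair of graphs $(W,T)$ {\it bad} if $T$ is an inclusion-minimal member of $\{H\setminus W:\,H\in\mathcal{H}\}$ and $|T|>t$. If $\mathcal{B}$ holds, take $H\in\mathcal{H}$ with $H\subset\bG$ and a minimal member $T\subset H\setminus\W$. Then $T\subset\bG$ and $(\W,T)$ is bad. Therefore,
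$$
\Prob(\mathcal{B})\leq\sum_{(W,T)\text{ bad}}\Prob(\W=W)\,\Prob(T\subset\bG).
$$
For each graph $Z$ that contains a member of $\mathcal{H}$, fix one such member $H_Z$. Given a bad pair, let $Z=W\cup T$. Then $H_Z$ is defined and $H_Z\setminus W\subset T$. By minimality these two sets are equal, so $T\subset H_Z$. Moreover, $(Z,T)$ determines $W=Z\setminus T$, and $\Prob(\W=W)\leq p^{-|T|}\Prob(\W=Z)$. Hence
$$
\Prob(\mathcal{B})\leq\sum_{Z}\Prob(\W=Z)\sum_{T\subset H_Z,\ |T|>t}p^{-|T|}\,\Prob(T\subset\bG),
$$
and the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}
\label{sc:proof}

We find a fragment in Section~\ref{sc:day0}, make it thin in Section~\ref{sc:improve}, and cover it in Section~\ref{sc:day1}. The count behind the first step is carried out in Section~\ref{sc:count}.

\subsection{Day 0: getting a fragment of size $O(Lm)$}
\label{sc:day0}

Split $[n]$ into intervals $I_1,\ldots,I_m$, each with between $R$ and $2R$ elements. Let $F$ be the graph that joins two integers if they lie in the same interval and differ by 1 or 2. So $F$ is a disjoint union of $m$ squared paths. The first two and the last two elements of each interval are called {\it pins}, and $P$ denotes the set of all $4m$ pins. Let $D\subset F$ consist of the $2m$ edges that join two pins, and let $F^*:=F\setminus D$.

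Let $\bs$ be a uniformly random permutation of $[n]$. Independently, let
$$
\W_0\sim G(n,p),\quad\text{ where }\quad p:=\sqrt{(1+\varepsilon)e/n}.
$$

\begin{claim}
\label{cl:day0}
Whp there is a permutation $\tau$ of $[n]$ that agrees with $\bs$ on $P$ and satisfies
$$
\tau(F)\setminus\W_0\subset\bs(F)\quad\text{ and }\quad|\tau(F)\setminus\W_0|\leq (L+2)m.
$$
\end{claim}

We derive this from the following estimate, which is proved in Section~\ref{sc:count}.

\begin{claim}
\label{cl:count}
If $\bs$ is uniformly random among the permutations that fix every pin, then
\begin{equation}
\label{eq:sum}
\sum_{T\subset F^*,\ |T|>Lm}p^{-|T|}\,\Prob(T\subset\bs(F^*))=o(1).
\end{equation}
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:day0}]
Condition on the restriction of $\bs$ to $P$. After relabelling the vertices, we may assume that it is the identity. Apply Lemma~\ref{lm:fragment} with $t=Lm$ to the family $\mathcal{H}$ of all graphs $\tau(F^*)$, where $\tau$ fixes every pin, and to the random graph $\bs(F^*)$, which always belongs to $\mathcal{H}$. By symmetry, the sum in the lemma is the same for all $H\in\mathcal{H}$, and it equals the sum in~\eqref{eq:sum}. So whp there is $\tau$ such that $\tau(F^*)\setminus\W_0$ lies in $\bs(F^*)$ and has at most $Lm$ edges. The remaining $2m$ edges of $\tau(F)$ form $\tau(D)=\bs(D)\subset\bs(F)$.
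\end{proof}

\subsection{Improving fragments}
\label{sc:improve}

Call the sets $\bs(I_1),\ldots,\bs(I_m)$ {\it blocks}. Let $M:=\lfloor m/R\rfloor$, and give every vertex a uniformly random {\it label} from $\mathbb{Z}_M$, independently of the other vertices and of $(\bs,\W_0)$. Two blocks are {\it close} if some vertex of the first and some vertex of the second have equal or consecutive labels. In particular, each block is close to itself. Let $\bG_0$ join two vertices whenever their blocks are close. Set $\bG:=\bG_0$ if $\bG_0$ has maximum degree at most $R^5$, and let $\bG$ be empty otherwise. Then $\bG$ is independent of $\W_0$ and satisfies the hypotheses of Claim~\ref{cl:spread}.

\begin{claim}
\label{cl:improve}
Whp there is a Hamilton cycle $C$ of $K_n$ such that $C^2\setminus\W_0$ is a thin subgraph of $\bG$.
\end{claim}

\begin{proof}
Fix $\bs$, $\W_0$, and $\tau$ as in Claim~\ref{cl:day0}, so that only the labels are random. Let $T:=\tau(F)\setminus\W_0$. Since $T\subset\bs(F)$, every component of $T$ lies inside one block. Let $Q_j$ be the path that runs through $\tau(I_j)$ in the order of $I_j$, so that $\tau(F)=Q_1^2\cup\ldots\cup Q_m^2$. We call the first two and the last two vertices of $Q_j$ its {\it ends}. All four lie in the block $\bs(I_j)$.

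\smallskip

{\bf 1.} {\it Shortening the paths.} Delete all vertices that have degree 4 in $T$. There are at most $|T|/2$ of them, and none is an end. Let $S_j$ be the path through the remaining vertices of $Q_j$, in the same order. It has the following two properties.
\begin{itemize}
\item[(P1)] Every edge of $S_j^2\setminus\W_0$ lies inside a block.
\item[(P2)] Every vertex of $S_j$ that is not an end is incident to an edge of $S_j^2\cap\W_0$.
\end{itemize}
To prove (P1), let $xy\in S_j^2\setminus\W_0$. If $xy\in Q_j^2$, then $xy\in T$ and we are done. Otherwise, there are at least two vertices between $x$ and $y$ on $Q_j$, and at most one of them was not deleted. So we can walk from $x$ to $y$ in $Q_j^2$, in two or more steps, with all intermediate vertices deleted. Each step is incident to a deleted vertex, and so is an edge of $T$. Thus $x$ and $y$ lie in the same component of $T$.

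To prove (P2), note that such a vertex $x$ has degree 4 in $Q_j^2$ but not in $T$, so there is an edge $xy\in Q_j^2\cap\W_0$. Then $y$ was not deleted either, and hence $xy\in S_j^2$.

\smallskip

{\bf 2.} {\it Exposing the labels.} Call $S_j$ {\it live} if it has more than four vertices, and call a vertex {\it loose} if it lies on no live path. There are at most $|T|/2+4m\leq Lm$ loose vertices. Each path that is not live accounts for at least $R$ of them, so at least $m/2$ paths are live. Define the label of a live path to be the label of its first vertex.

We have $R\leq m/M\leq 2R$ and $n/M\leq 4R^2$. By the Chernoff bound (see, e.g.,~\cite[Theorem 2.1]{JLR}) and the union bound, with probability $1-Me^{-\Omega(R)}=1-o(1)$, each label is given to
$$
\text{at most $8R^2$ vertices,\quad at most $4LR$ loose vertices,\quad and at least $R/4$ live paths.}
$$
Assume that this holds. Then a block is close to at most $2R\cdot 3\cdot 8R^2$ blocks. So the degrees in $\bG_0$ are at most $96R^4$, and $\bG=\bG_0$.

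\smallskip

{\bf 3.} {\it Assembling the cycle.} For $a=0,1,\ldots,M-1$ in turn, write down the live paths with label $a$, each followed by at most $16L$ loose vertices with label $a$, so that all loose vertices with label $a$ are used. Read cyclically, this list is a Hamilton cycle $C$ of $K_n$. Let $H:=C^2\setminus\W_0$.

Define a {\it junction} to be a segment of $C$ that consists of the last two vertices of a live path, the loose vertices after it, and the first two vertices of the next live path. If the former path has label $a$, then the latter has label $a$ or $a+1$. So the block of any vertex of the junction contains a vertex with label $a$ or $a+1$, and the junction is a clique in $\bG$. Every edge of $H$ lies either inside a junction or in $S_j^2$ for a live path $S_j$. Together with (P1), this gives $H\subset\bG$.

Finally, a junction has at most $16L+4<17L$ vertices, and any two consecutive junctions are separated by at least one vertex. By (P2), every vertex outside the junctions has degree less than 4 in $H$. So $H$ is thin by Claim~\ref{cl:thin}.
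\end{proof}

\subsection{Day 1: covering a fragment}
\label{sc:day1}

Let $s:=\lfloor\log_2(2n)\rfloor+1$ and $p':=n^{-1/2}(\ln n)^{-2}$. Sample $\W_1,\ldots,\W_s\sim G(n,p')$, independently of each other and of everything above. For $0\leq i\leq s$, let $h_i:=2n/2^i$, and let $\mathcal{H}_i$ be the family of all thin graphs $H$ with $|H|\leq h_i$ such that $H\cup\W_0\cup\ldots\cup\W_i$ contains the square of a Hamilton cycle. Let $\mathcal{E}_i$ be the event that $\bG$ contains a member of $\mathcal{H}_i$. By Claim~\ref{cl:improve}, $\mathcal{E}_0$ holds whp.

Fix $i\in[s]$ and condition on $\W_0,\ldots,\W_{i-1}$. This determines $\mathcal{H}_{i-1}$, which we may assume to be non-empty, and does not change the distribution of $(\bG,\W_i)$. If $H\in\mathcal{H}_{i-1}$ and $|H\setminus\W_i|\leq h_i$, then $H\setminus\W_i\in\mathcal{H}_i$. Also, each $H\in\mathcal{H}_{i-1}$ has at most $2^{h_{i-1}}=4^{h_i}$ edge subsets, and all of them are thin. So Lemma~\ref{lm:fragment} with $t=h_i$ and Claim~\ref{cl:spread} give
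$$
\Prob(\mathcal{E}_{i-1}\setminus\mathcal{E}_i)\leq 4^{h_i}\left(\frac{q}{p'}\right)^{\lfloor h_i\rfloor+1}\leq\frac{4q}{p'}=\frac{4}{\ln^2 n}.
$$
Since $s\leq 2\ln n$, whp $\mathcal{E}_s$ holds. As $h_s<1$, this means that $\W_0\cup\ldots\cup\W_s$ contains the square of a Hamilton cycle. This union is a binomial random graph with edge probability at most
$$
p+sp'\leq\left(1+\frac{\varepsilon}{2}\right)\sqrt{\frac{e}{n}}+\frac{2}{\sqrt{n}\ln n}\leq(1+\varepsilon)\sqrt{\frac{e}{n}}.
$$
This proves Theorem~\ref{th:main}, subject to Claim~\ref{cl:count}.

\subsection{Proof of Claim~\ref{cl:count}}
\label{sc:count}

Let $n':=n-4m$ and $\pi:=\bs^{-1}$. So $\pi$ is uniform among the $n'!$ permutations that fix every pin. For $T\subset F^*$, consider the graph $J:=T\cup D$ on the whole vertex set $[n]$, and define
\begin{itemize}
\item $B=B(T)$ to be the set of vertices of degree 1, 2, or 3 in $J$, so that $P\subset B$;
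\item $k=k(T)$ by requiring that exactly $n'-k$ components of $J$, isolated vertices included, contain no pin.
\end{itemize}
If $T\subset\bs(F^*)$, then every edge $xy$ of $J$, $x<y$, has a {\it displacement} $\pi(y)-\pi(x)\in\{\pm1,\pm2\}$. We then say that $\pi$ {\it realises the pattern} formed by $T$ and the displacements of all edges of $J$. We only consider patterns that are realised by some $\pi$. The probability in~\eqref{eq:sum} is the sum of the probabilities of the patterns with first entry $T$. We need three estimates.

\smallskip

{\bf 1.} {\it A pattern is realised with probability at most $(e/n')^k$.}

The pattern determines $\pi$ on each component of $J$ that contains a pin, and determines it up to a shift on each of the other $n'-k$ components. List these $n'-k$ components in increasing order of their smallest $\pi$-values. The list determines $\pi$: the smallest value on a component must be the least element of $[n]$ that is not taken by the components with pins or by the components listed earlier. So at most $(n'-k)!$ permutations realise the pattern, and we apply~\eqref{eq:factorial}.

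\smallskip

{\bf 2.} {\it At most $5^{6|B|}$ patterns have a given set $B$.}

Call $i\in[n]$ {\it special} if $\{i-2,i-1,i\}$ meets $B$. For each special $i$ and each of the pairs $\{i-2,i\}$ and $\{i-1,i\}$, record whether the pair is an edge of $J$ and, if so, its displacement. There are at most $3|B|$ special vertices, and so at most $5^{6|B|}$ records. We show that the record determines the pattern, by recovering the edges from $i$ to smaller vertices, with their displacements, for $i=1,2,\ldots,n$ in turn.

If $i$ is special, there is nothing to do. Otherwise $i-2$, $i-1$, $i$ are not pins, so they form a triangle in $F$, and each has degree 0 or 4 in $J$. Thus either all three are isolated or all three have degree 4. We can tell which, since we already know whether $\{i-2,i-1\}\in J$. In the first case we are done. In the second case, $J$ contains all five edges of $F$ on $\{i-3,i-2,i-1,i\}$, and we already know the relative positions of $\pi(i-3)$, $\pi(i-2)$, and $\pi(i-1)$. At most two other integers are within distance 2 of both $\pi(i-2)$ and $\pi(i-1)$. One of them is $\pi(i-3)$, so $\pi(i)$ is the other. This gives both new displacements.

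\smallskip

{\bf 3.} {\it For every $\theta\in[0,1/6]$,}
\begin{equation}
\label{eq:size}
|T|\leq(2+9/R)\,k-\theta\,(|B|-12m).
\end{equation}

Isolated vertices of $J$ contribute nothing to $|T|$, $k$, or $|B|$. Consider a component of $J$ with $v\geq 2$ vertices, $b$ of them in $B$, and with $\ell$ edges from $T$. It lies inside one interval, so it has 0, 2, or 4 pins and, respectively, 0, 1, or 2 edges from $D$. Its contribution $\kappa$ to $k$ equals $v-1$, $v-2$, or $v-4$, respectively. By Claim~\ref{cl:edges},
$$
\ell\leq
\begin{cases}
2\kappa-\theta b, & \text{if it has no pins (here we use $6\theta\leq 1$)},\\
2\kappa-\theta(b-6), & \text{if it has two pins},\\
2\kappa+3-\theta(b-6), & \text{if it has four pins}.
\end{cases}
$$
A component with four pins connects the two extremes of its interval, so it cannot miss two consecutive elements of the interval. In this case $\kappa\geq(R-5)/2\geq R/3$, and so $3\leq 9\kappa/R$. At most $2m$ components contain pins, so summing over all components gives~\eqref{eq:size}.

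\smallskip

We now combine the three estimates. If $|T|>Lm$, then~\eqref{eq:size} with $\theta=0$ gives $k>Lm/3$. Next, let $z:=1/(5^6R)$ and choose $\theta$ so that $p^{\theta}=z$. Then $0<\theta=o(1)$, so~\eqref{eq:size} applies. By~\eqref{eq:parameters},
$$
\frac{e}{n'}\cdot p^{-2-9/R}=\frac{1+O(\ln n/R)}{1+\varepsilon}\leq e^{-\varepsilon/2}.
$$
Therefore, the contribution of one pattern to the sum in~\eqref{eq:sum} is at most
$$
p^{-|T|}\left(\frac{e}{n'}\right)^k\leq\left(\frac{e}{n'}\cdot p^{-2-9/R}\right)^kz^{|B|-12m}\leq e^{-\varepsilon Lm/6}\,z^{|B|-12m}.
$$
Grouping the patterns by $B$, we bound the whole sum by
\begin{align*}
e^{-\varepsilon Lm/6}\,z^{-12m}\sum_{B\subset[n]}(5^6z)^{|B|}
&=e^{-\varepsilon Lm/6}\,(5^6R)^{12m}\left(1+\frac1R\right)^n\\
&=\exp\left(-\frac{\varepsilon Lm}{6}+O(m\ln R)\right).
\end{align*}
This is $o(1)$, because $\ln R\ll\varepsilon L$. The proof of Claim~\ref{cl:count}, and with it the proof of Theorems~\ref{th:main} and~\ref{th:Z}, is complete. \qed

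\section{Remaining challenges}
\label{sc:challenges}

Theorem~\ref{th:main} and Section~\ref{sc:expectation} show that, for large $n$,
$$
0\leq p_c\sqrt{n/e}-1\leq\frac{(\ln\ln n)^4}{\ln n}.
$$
We do not know the true order of this quantity. Our argument cannot bring it below $1/\ln n$, since~\eqref{eq:parameters} requires $\varepsilon L\gg 1$ and $L\ll\ln n$. Is it at most $n^{-c}$ for some constant $c>0$?

Besides Theorem~\ref{th:Z}, the paper~\cite{Z} determines thresholds for several other families of spanning regular graphs, which we have not treated here. It also conjectures that the threshold is asymptotically equal to the expectation threshold for every $d$-regular graph, $d\geq 3$, in which each set of between 3 and $n-3$ vertices has at least $d+1$ outgoing edges. The modification in Section~\ref{sc:improve} uses the fact that a squared path remains a squared path after vertices are removed or inserted and the edges nearby are redrawn. A general regular graph allows no such operation, so this conjecture seems to need a further idea.

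\begin{thebibliography}{99}

\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu, J. Zhang, {\it Improved bounds for the sunflower lemma}, Ann. of Math. {\bf 194} (2021), 795--815.

\bibitem{FKNP} K. Frankston, J. Kahn, B. Narayanan, J. Park, {\it Thresholds versus fractional expectation-thresholds}, Ann. of Math. {\bf 194} (2021), 475--495.

\bibitem{JLR} S. Janson, T. {\L}uczak, A. Ruci\'{n}ski, {\it Random graphs}, Wiley, 2000.

\bibitem{KNP} J. Kahn, B. Narayanan, J. Park, {\it The threshold for the square of a Hamilton cycle}, Proc. Amer. Math. Soc. {\bf 149} (2021), 3201--3208.

\bibitem{KMP} T. Kelly, A. M\"{u}yesser, A. Pokrovskiy, {\it Optimal spread for spanning subgraphs of Dirac hypergraphs}, arXiv:2308.08535.

\bibitem{KO} D. K\"{u}hn, D. Osthus, {\it On P\'{o}sa's conjecture for random graphs}, SIAM J. Discrete Math. {\bf 26} (2012), 1440--1457.

\bibitem{MPPS} T. Makai, M. Pasch, K. Petrova, L. Schiller, {\it Sharp thresholds for higher powers of Hamilton cycles in random graphs}, arXiv:2502.14515.

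\bibitem{NS} R. Nenadov, N. \v{S}kori\'{c}, {\it Powers of Hamilton cycles in random graphs and tight Hamilton cycles in random hypergraphs}, Random Structures Algorithms {\bf 54} (2019), 187--208.

\bibitem{PV} B. Park, J. Vondr\'{a}k, {\it A simple proof of the non-uniform Kahn--Kalai conjecture}, arXiv:2306.12576.

\bibitem{PP} J. Park, H. T. Pham, {\it A proof of the Kahn--Kalai conjecture}, J. Amer. Math. Soc. {\bf 37} (2024), 235--243.

\bibitem{PSSS} H. T. Pham, A. Sah, M. Sawhney, M. Simkin, {\it A toolkit for robust thresholds}, arXiv:2210.03064.

\bibitem{Riordan} O. Riordan, {\it Spanning subgraphs of random graphs}, Combin. Probab. Comput. {\bf 9} (2000), 125--148.

\bibitem{TV} P. Tran, V. Vu, {\it A short proof of Kahn--Kalai conjecture}, arXiv:2303.02144.

\bibitem{Z} M. Zhukovskii, {\it Sharp thresholds for spanning regular subgraphs}, arXiv:2502.14794.

\end{thebibliography}

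\end{document}
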